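# Massive gauge theories in nonlinear background gauges: Green functions in finite background fields

Claude

*Autonomous unpublished manuscript*

## Abstract

The Curci–Ferrari model is studied in a nonlinear background gauge with a background field $A_\mu$ of arbitrary strength. The known relation between its Green functions with and without background is an identity of formal power series in $A_\mu$. We prove that, at every loop order, the renormalized Green functions continue holomorphically in the background as long as the propagators exist. The series therefore converges in a disc independent of the loop order. One summation formula gives the Green functions in every smooth, bounded, real and nondegenerate background in terms of the vacuum ones. For decaying backgrounds, including all multi-instantons, they are ratios of entire functions of the field strength. The same holds in massless Yang–Mills theory for rapidly decreasing backgrounds. For a small instanton the unsummed series is shown to diverge.

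## 1 Introduction

The classical configurations about which one wants to quantize a gauge theory, such as instantons or merons, are not small. Symmetry arguments, on the other hand, usually control the background one derivative at a time. One may therefore ask whether the Green functions of the vacuum really determine those in a finite background.

The algebraic treatment of this question goes back to Kluberg-Stern and Zuber [2]. Geyer and Mülsch [1] applied it to the Curci–Ferrari model in the Delbourgo–Jarvis gauge [3]. Let $Q_\mu$ be the quantum field and $G_\mu$ the source of its double BRST variation. Their result for the vertex functional reads, in our conventions,

$$
\Gamma(A|Q,G)=\Gamma(0|Q+A,G+A)-m^2\int\big(A_\mu Q_\mu+\tfrac12A_\mu A_\mu\big). \tag{1}
$$

They obtained a corresponding relation for the complete Green functions, used it to recover a formula of Rouet, and announced an extension to instantons and merons. Later, Binosi and Quadri [4] showed that in linear gauges the background dependence is generated by a canonical transformation.

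These are results on formal power series. The right side of (1) is defined by its expansion in vacuum Green functions, and in [4] analyticity in the background is an assumption. Tehrani and Zahn [5] stressed that such expansions reach only infinitesimal backgrounds. They work with finite backgrounds in Lorentzian signature and compare them by a flat connection, again infinitesimally.

Three other lines of work are close to ours.

- Lüscher, and Jack and Osborn [6], renormalized graphs with exact propagators in large backgrounds. From them we take the idea of separating a propagator into a singular and a regular part.
- Fredholm methods control the external field problem at tree and one-loop level [7].
- For massive $\varphi^4$ theory, Kopper's bounds [8] are explicit in the number of legs at all loop orders, and so control sufficiently weak fields.

To our knowledge, none of these connects the vacuum expansion with a finite background at all loop orders.

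Here we establish this connection. We construct the renormalized Green functions with exact background propagators and prove that they are the analytic continuation of the vacuum expansion. At no loop order does a singularity occur except where the classical fluctuation operator fails to be invertible. The continuation is given explicitly, in equations (20) and (21) below. For rapidly decreasing backgrounds the proof also covers the massless theory in linear gauges, and thus supplies the analyticity assumed in [4].

## 2 Massive gauge theory in a finite background field

We work on Euclidean $\mathbb R^4$ with a compact gauge algebra. We absorb $g^2$ into $\hbar$ and write $D_\mu(A)=\partial_\mu+[A_\mu,\cdot\,]$ and $\langle x\rangle=(1+x^2)^{1/2}$. Put

$$
a=A+Q,\qquad E=A+G .
$$

With the ghost–antighost symmetric choice of the auxiliary field, and after its elimination (cf. [9]), the action of [1] is, for $\xi>0$,

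$$
\begin{aligned}
S(A|Q,G)=\int\Big\{&\tfrac14F_{\mu\nu}(a)^2+\tfrac12m^2Q^2+\tfrac1{2\xi}\big(D_\mu(E)(a-E)_\mu\big)^2+\xi m^2\bar cc\\
&+\tfrac12D_\mu(E)\bar c\,D_\mu(a)c+\tfrac12D_\mu(a)\bar c\,D_\mu(E)c-\tfrac\xi8[\bar c,c]^2\Big\}.
\end{aligned}\tag{2}
$$

The remaining sources of [1] may be added. Like the ghosts, they will only be differentiated at zero.

The action obeys (1) exactly. As (1) requires, we use for $A\ne0$ the counterterms of the theory at $A=0$, evaluated at $(a,E)$. The two sides of (1) then have the same propagators and the same vertices in loops. Our task is to construct the right side for finite $a,E$ and to relate it to its Taylor coefficients.

We add to $S(0|a,E)$ the term $\int\nu\,(\frac12a^2+\xi\bar cc)$, where $\nu$ is a source for the mass operator. The result is denoted by $S$, and $X=(a,E,\nu)$ is called a configuration. Complex values are allowed. Two cases are considered.

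- **Massive case:** $m>0$, and $X$ belongs to $C_b^\infty$, the smooth functions bounded together with all derivatives. No decay is required. In Sections 3 and 4 we put $m=1$.
- **Massless case:** $m=0$, $\nu=0$, and $a,E$ are Schwartz functions.

The free gluon and ghost propagators, denoted together by $C$, are

$$
\frac1{p^2+m^2}\Big(\delta_{\mu\nu}-\frac{(1-\xi)p_\mu p_\nu}{p^2+\xi m^2}\Big),\qquad \frac1{p^2+\xi m^2}. \tag{3}
$$

The estimates below use only two properties of the model.

**(P1)** The quantum fields have dimension one, and $|\partial^wC(p)|\le c_w(p^2+m^2)^{-1-|w|/2}$.

**(P2)** All external fields have dimension at least one. Every interaction monomial has dimension at most four, and exactly four if $m=0$.

We admit arbitrary finite local counterterms $S_{\rm fin}=O(\hbar)$ obeying (P2). They allow for a change of subtraction scheme, for the mixing of fields and sources, and for the restoration of Ward identities.

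The Hessian of $S$ with respect to the quantum fields has the form

$$
H(X)=C^{-1}+V(X),\qquad V(0)=0 . \tag{4}
$$

Here $V$ is a first order differential operator whose coefficients are polynomials in $X$ and $\partial X$. We call $X$ **nondegenerate** if $1+V(X)C$ is invertible on $L^2$ in the massive case, and on $\langle x\rangle^{-3}L^2$ in the massless case. This is the condition that the background propagator $C(1+VC)^{-1}$ exists. For $m>0$ it just says $0\notin\operatorname{spec}H(X)$.

Let $\chi$ be smooth, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. We regularize by

$$
C_{\kappa\Lambda}(p)=C(p)\Big[\chi\Big(\frac{p^2+m^2}{\Lambda^2}\Big)-\chi\Big(\frac{p^2+m^2}{\kappa^2}\Big)\Big],\qquad m\le\kappa\le\Lambda,\quad\kappa>0 . \tag{5}
$$

Removing the cutoffs means $\Lambda\to\infty$, with $\kappa=m$ in the massive case and $\kappa\to0$ in the massless case.

Let $\mathcal G$ stand for either of the following, smeared with test functions $f_1,\dots,f_n$, $n\ge1$:

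- $\Gamma_n^{(l)}$, the order $\hbar^l$ ($l\ge1$) of an $n$-th derivative of the vertex functional;
- $W_n^{(l)}$, the $l$-loop part ($l\geq0$) of a connected $n$-point function.

The test functions are Schwartz functions. In the massive case $f_2,\dots,f_n$ need only lie in $C_b^\infty$.

We define $\mathcal G_{\kappa\Lambda}(X)$ as the sum of the one-particle irreducible (1PI), respectively connected, graphs with lines

$$
C_{\kappa\Lambda}(X)=C_{\kappa\Lambda}\big(1+V(X)C_{\kappa\Lambda}\big)^{-1}. \tag{6}
$$

The vertices are obtained by expanding about $X$ the interaction, $S_{\rm fin}$, and the vacuum counterterms $S_{\rm ct}$ of Section 3. Tree-level vertices with one or two quantum legs and no test function are left out. Those with two legs are contained in (6). Those with one leg are cancelled by the source $J=\delta S/\delta a$, at which $W$ is understood to be evaluated.

Only finitely many graphs contribute. Indeed, there are at most $l$ loops, and all but at most $l+n$ vertices have three or more quantum legs.

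Finally, let $X(t)$ be a polynomial in $t\in\mathbb C$ with configurations as coefficients and $X(0)=0$. Expanding (6), and removing the cutoffs term by term, gives a formal series

$$
\sum_{k\ge0}t^k\,\mathcal G_k . \tag{7}
$$

Each $\mathcal G_k$ is a finite sum of renormalized graphs at zero background. For $\Gamma$, the series (7) is $\exp\big(\int X(t)\,\delta/\delta X\big)\Gamma_n^{(l)}\big|_{X=0}$, which is the expansion underlying (1). For $W$, it follows from this by Legendre transformation.

## 3 Bounds for the renormalized vacuum graphs

By a vacuum graph we mean a graph at zero background, with lines $C_{\kappa\Lambda}$, vertices from $S+S_{\rm fin}$, and amputated legs. A connected one with $L$ loops, $I$ lines and $\delta$ derivatives at its vertices has degree

$$
\omega(\gamma)=4L-2I+\delta=4-\sum_{\rm legs}\dim-\sum_{{\rm vertices}\ v}(4-\dim v). \tag{8}
$$

A *renormalization part* is a nonempty connected set of lines, without bridges, with $\omega\ge0$.

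The renormalized amplitude $R^{\kappa\Lambda}_\gamma(p)$ is given by the usual $R$-operation. One sums over all families of vertex-disjoint renormalization parts, replacing each part $\gamma'$ by its counterterm $z(\gamma')$. This is a $\kappa$-independent polynomial of degree at most $\omega(\gamma')$ in the leg momenta. It is fixed recursively by

$$
\partial^wR^{\kappa\Lambda}_{\gamma'}(0)=0\quad
\begin{cases}\text{at }\kappa=1,&|w|=\omega(\gamma'),\\ \text{for }\kappa\to m,&|w|<\omega(\gamma').\end{cases}\tag{9}
$$

The $z(\gamma')$, summed with their symmetry factors, form $S_{\rm ct}$. We use the standard combinatorial fact [10] that the sum of all graphs including the vertices of $S_{\rm ct}$ equals the sum of the $R_\gamma$ over the graphs without them.

The following two lemmas are graph-by-graph forms of known results, due to [11] for massive and to [12] for massless theories. We include proofs, which follow the flow equation method of these papers. The constants $b,c$ may depend on the graph and on $w$, but not on the cutoffs.

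**Lemma 1.** *For every connected vacuum graph,*

$$
|\partial^wR_\gamma^{\kappa\Lambda}(p)|\le c\,\kappa^{\omega(\gamma)-|w|}(1+|\log\kappa|)^b(1+|p|/\kappa)^b, \tag{10}
$$

*and $\partial^wR_\gamma^{\kappa\Lambda}(p)$ converges pointwise as $\Lambda\to\infty$.*

*Proof.* By (P1), $|\partial^wC_{\kappa\Lambda}|\le c\kappa^{-2-|w|}$. The derivative $\dot C=\partial_\kappa C_{\kappa\Lambda}$ is independent of $\Lambda$, supported in $|p|\le\kappa$, and bounded by $c\kappa^{-3}$.

The families of renormalization parts of $\gamma$ which avoid a line $e$ are exactly those of $\gamma-e$. Hence

$$
\partial_\kappa R_\gamma=\sum_e\dot C*R_{\gamma-e}, \tag{11}
$$

where $*$ joins the two new legs.

We use induction on the number of lines. The claim is clear for a single vertex. If $\gamma$ has a bridge, $R_\gamma$ is a product of two smaller amplitudes and a propagator, and the claim follows.

If $\gamma$ has no bridge, each $\gamma-e$ is connected and has degree $\omega-2$. The loop integral in (11) contributes $\kappa^{4-3}$. Thus $\partial_\kappa\partial^wR_\gamma$ obeys (10) with $\omega$ replaced by $\omega-1$.

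At $\kappa=\Lambda$ only $z(\gamma)$ survives. For $|w|>\omega$ we therefore integrate down from $\Lambda$ with zero initial value, which gives (10).

For $|w|\le\omega$ and $p=0$ we integrate from the point specified in (9). If $m=0$ and $|w|<\omega$, the integrand is integrable at $\kappa=0$, so (9) is well posed. Taylor's formula then gives (10) for all $p$, by descending induction on $|w|$.

All these integrals have majorants independent of $\Lambda$. Convergence thus follows in the same induction by dominated convergence. ∎

We next smear the legs. A **cut graph** is a finite collection of connected vacuum graphs whose legs are saturated either singly by functions $h_i$, one of which is $f_1$, or in pairs by kernels $M_e(x,y)$. It is required to be connected when the kernels are regarded as lines. Its amplitude $\mathcal A_{\kappa\Lambda}(h;M)$ is formed with the $R_\gamma$ of the components.

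Let $\|h\|_r$ and $\|M\|_r$ be the weighted sup norms of all derivatives up to order $r$ in each variable, with the following weights.

| | $f_1$ | other $h_i$ | $M_e$ |
|---|---|---|---|
| massive | $\langle x\rangle^5$ | $1$ | $\langle x-y\rangle^5$ |
| massless | $\langle x\rangle^r$ | $\langle x\rangle^r$ | $\langle x\rangle^r\langle y\rangle^r$ |

An argument is called *regular* if all its norms are finite.

**Lemma 2.** *For every cut graph there are $r$ and $c$ such that, for regular arguments and $\kappa\le1\le\Lambda$,*

$$
|\mathcal A_{\kappa\Lambda}(h;M)|\le c\prod_i\|h_i\|_r\prod_e\|M_e\|_r , \tag{12}
$$

*and $\mathcal A_{\kappa\Lambda}(h;M)$ converges when the cutoffs are removed.*

*Proof, massive case.* Consider a component with legs at $y_0,\dots,y_s$. By Lemma 1 we can choose $j$ such that $R_\gamma(p)/(1+p^2)^j$ and its derivatives up to order $4s+1$ converge in $L^1$. The kernel of the component is then

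$$
(1-\Delta)^j\tau(y_1-y_0,\dots,y_s-y_0),
$$

where $\tau$ is uniformly bounded and convergent in $L^1(\mathbb R^{4s})$.

Move all the operators $(1-\Delta)^j$ onto the $h_i$ and $M_e$. Choose a spanning tree of kernels connecting the components, rooted at the component containing $f_1$. Bound the other kernels by their sup norms.

Starting from the leaves, integrate the overall position of each component with the factor $\langle x-y\rangle^{-5}$, and its relative positions with $\tau$. At the root use the weight of $f_1$. This bounds $|\mathcal A|$ by the right side of (12) times $\prod\|\tau\|_{L^1}$. Multilinearity in the $\tau$ gives convergence.

*Massless case.* We prove a more general bound. Let $\gamma$ be a possibly disconnected graph. Its "hard" legs are smeared with a joint Schwartz function $\Psi$, and every component contains at least one of them. Its other $s$ legs are "soft": they are quantum legs with given momenta $q$. Call the resulting amplitude $F^\kappa(q)$.

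We claim that, for some Schwartz seminorm and $\kappa\le1$,

$$
|\partial_\kappa F^\kappa(q)|\le\|\Psi\|\,\kappa^{-s}(1+|\log\kappa|)^b(1+|q|/\kappa)^b . \tag{13}
$$

By Lemma 1, $|F^1(q)|\le\|\Psi\|(1+|q|)^b$. So for $s\ge1$, integrating (13) gives

$$
|F^\kappa(q)|\le\|\Psi\|\,\kappa^{1-s}(1+|\log\kappa|)^b(1+|q|/\kappa)^b , \tag{14}
$$

with a larger seminorm and a larger $b$.

We prove (13) by induction on the number of lines, using (11) and declaring the two new legs soft. Without lines there is nothing to prove. Otherwise there are two kinds of terms.

1. Every component of $\gamma-e$ still has a hard leg. Then the momentum of $e$ is integrated, and (14) gives the power $\kappa^{4-3}\kappa^{1-(s+2)}=\kappa^{-s}$.
2. Cutting $e$ splits off a component without hard legs, carrying $s_2$ of the original soft legs. By (8) and (P2) it has degree $3-s_2$. Then (10) and (14) give $\kappa^{-3}\kappa^{3-s_2}\kappa^{1-(s-s_2+1)}=\kappa^{-s}$.

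This proves (13). For $s=0$ its right side is integrable at $\kappa=0$, uniformly in $\Lambda$. At fixed $\kappa>0$ the limit $\Lambda\to\infty$ exists by Lemma 1. Taking for $\Psi$ the tensor product of the $h_i$ and $M_e$ completes the proof. ∎

## 4 Estimates for the background propagator

Write $V=V(X(t))$ and $T=VC_{\kappa\Lambda}$. For every $N\geq1$,

$$
C_{\kappa\Lambda}(X(t))=\sum_{k<N}C_{\kappa\Lambda}(-T)^k+C_{\kappa\Lambda}M^NC_{\kappa\Lambda},\qquad
M^N=(-T)^{N-1}(1+T)^{-1}(-V). \tag{15}
$$

**Lemma 3.** *Let $U\subset\mathbb C$ be open and bounded, and let $X(t)$ be nondegenerate on $\bar U$. If the cutoffs are close enough to their limits, $1+T$ is invertible on $\bar U$, and for $N\ge3$ the kernel $M^N$ is regular and holomorphic on $U$ in every norm. If $N\ge4r+15$, it converges in the norm $\|\cdot\|_r$, uniformly on $U$, when the cutoffs are removed.*

*Proof, massive case.* Let $\mathcal H^\sigma$ denote the Sobolev spaces. By (P1), $C_{\kappa\Lambda}\to C$ in norm as a map $\mathcal H^\sigma\to\mathcal H^{\sigma+3/2}$. Hence $T\to VC$ in norm as a map $\mathcal H^\sigma\to\mathcal H^{\sigma+1/2}$, uniformly on $\bar U$. In particular $(1+T)^{-1}$ eventually exists on $L^2$, is holomorphic, and converges.

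Put $s=r+3$ and write

$$
M^N=(-T)^{j}(1+T)^{-1}(-T)^{j'}(-V),\qquad j\ge2s,\quad j'\ge2s+2 . \tag{16}
$$

It follows that $M^N$ converges in norm as a map $\mathcal H^{-s}\to\mathcal H^s$. The distributions $\partial^\alpha\delta_x$ with $|\alpha|\le r$ are bounded and continuous in $\mathcal H^{-s}$. So the kernel of $M^N$ converges uniformly, together with $r$ derivatives in each variable.

To obtain the weight we use a variant of the Combes–Thomas argument [13] and conjugate every factor of (16) with $e^{i\eta x}$. This replaces $C_{\kappa\Lambda}(p)$ by $C_{\kappa\Lambda}(p+\eta)$ and adds to $V$ a term linear in $\eta$. Invertibility on $L^2$ is preserved, since the conjugation is unitary.

All factors are then smooth in $\eta$ in the norms just used, and they converge together with their $\eta$-derivatives. The $\eta$-derivatives at $\eta=0$ multiply the kernel by powers of $x-y$. Those of order at most five give the assertion.

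*Massless case.* Use the spaces $\mathcal H^\sigma_k=\langle x\rangle^{-k}\mathcal H^\sigma$, and split $C$ smoothly at $|p|\approx1$. The high-momentum part is treated as before.

The low-momentum part is an integrable function of $p$, and the infrared cutoff changes it by $O(\kappa^2)$ in $L^1$. Elements of $\mathcal H_3^\sigma$ have locally bounded Fourier transforms. This part therefore maps $\mathcal H^\sigma_3$ into $C_b^\infty$, which is contained in every $\mathcal H_{-3}^{\sigma'}$.

Thus $C:\mathcal H^\sigma_3\to\mathcal H^{\sigma+2}_{-3}$ is bounded, and $C_{\kappa\Lambda}\to C$ in norm as a map into $\mathcal H_{-3}^{\sigma+3/2}$. The coefficients of $V$ are Schwartz functions, so $V:\mathcal H^\sigma_{-k}\to\mathcal H_k^{\sigma-1}$ for every $k$. Now (16), with the inverse taken on $\mathcal H^0_3$, shows that $M^N$ converges in norm as a map $\mathcal H_{-r}^{-s}\to\mathcal H^s_r$. This gives convergence in $\|\cdot\|_r$.

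In both cases $T$ gains arbitrarily many derivatives at finite cutoffs. Then $j=j'=1$ suffices for every $r$, which proves regularity. ∎

By (15) with $N=3$, the propagator (6) is at finite cutoffs a smooth kernel whose derivatives are all $O(\langle x-y\rangle^{-5})$. Integrating along a spanning tree shows that $\mathcal G_{\kappa\Lambda}(X(t))$ is given by absolutely convergent integrals and is holomorphic on $U$.

We call a curve **decaying** in the massless case, and in the massive case if $\nu=0$ and $a,E,\partial a,\partial E=O(1/|x|)$. For such a curve $VC$ belongs to the Schatten class $\mathcal S_5$. This follows from the inequality [14, Theorem 4.1]

$$
\|f(x)g(-i\partial)\|_{\mathcal S_5}\le c\,\|f\|_{L^5}\|g\|_{L^5}.
$$

In the massive case it applies directly. In the massless case $VC$ maps $\mathcal H^0_3$ to $\mathcal H^1_4$, and the embedding $\mathcal H^1_4\subset\mathcal H^0_3$ is equivalent to $\langle x\rangle^{-1}\langle-i\partial\rangle^{-1}$.

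By the theory of regularized determinants [14],

$$
d(t)=\det\nolimits_5\big(1+V(X(t))C\big) \tag{17}
$$

is then entire and vanishes exactly at the degenerate points. Moreover, $d(t)(1+VC)^{-1}$ is entire. Near $t=0$ we have $\log d=\sum_{j\ge5}(-1)^{j+1}\operatorname{Tr}(VC)^j/j$. Hence the Taylor coefficients of $d$ are built from convergent one-loop vacuum graphs.

## 5 Background dependence of Green functions

Let $\Omega$ be the connected component of $0$ in the open set of those $t$ for which $X(t)$ is nondegenerate. We now express $\mathcal G_{\kappa\Lambda}(X(t))$ by finitely many cut graphs.

Call a graph of $\mathcal G$ a *skeleton* if it contains no vertex of $S_{\rm ct}$. Let $\sigma$ be a skeleton with $I$ lines, and let $\mathbf k\in\mathbb N_0^I$. Denote by $\sigma_{\mathbf k}$ the sum of vacuum graphs obtained by replacing each line $e$ by a chain with $k_e$ insertions of $-V$. By the combinatorial fact quoted in Section 3, the Taylor series of $\mathcal G_{\kappa\Lambda}(X(t))$ at $t=0$ is

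$$
\sum_\sigma w_\sigma\sum_{\mathbf k}R^{\kappa\Lambda}(\sigma_{\mathbf k}), \tag{18}
$$

where $w_\sigma$ is the symmetry factor and the legs are smeared with $X(t)$ and the $f_i$. Since $V=O(t)$, each power of $t$ receives finitely many terms.

**Long chains need no subtraction.** A subgraph without bridges which contains one line of a chain contains the whole chain. Each insertion carries at least one external field. If $k_e\ge5$, such a subgraph therefore has $\omega<0$, by (8) and (P2). So no renormalization part contains a line of this chain.

Consequently we may replace the part of the chain between its two end propagators by the kernel $(-T)^{k_e-1}(-V)$. The end propagators are kept and end in source vertices. We refer to this as cutting $e$. If any set of lines with $k_e\ge5$ is cut, $R(\sigma_{\mathbf k})$ equals the amplitude of the resulting cut graph.

**Separating short from long chains.** The order $r$ in Lemma 2 depends on the number of insertions in the uncut lines. The length of chain required by Lemma 3 depends in turn on $r$. We avoid a circular argument as follows.

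Put $N_0=5$. Given $N_j$, consider the finitely many cut graphs obtained from $\sigma$ by cutting any set of lines and placing fewer than $N_j$ insertions on each of the others. Let $r_j$ be an order for which (12) holds for all of them, and put

$$
N_{j+1}=\max(N_j+1,\;4r_j+15).
$$

For each $\mathbf k$, at least one of the $I+1$ intervals $[N_j,N_{j+1})$, $0\le j\le I$, contains no $k_e$. Let $j$ be the first such index. Define the *box* of $\mathbf k$ as the set of all $\mathbf k'$ with

$$
k'_e=k_e\quad\text{if }k_e<N_j,\qquad k'_e\ge N_{j+1}\quad\text{otherwise}.
$$

Every $\mathbf k'$ in this box has the same index $j$ and the same box. The boxes therefore form a partition of $\mathbb N_0^I$, and there are finitely many of them.

In each box we cut the lines with $k_e\ge N_{j+1}$. Summing over these $k_e$ produces the Taylor series of $M^{N_{j+1}}$. Thus (18) becomes

$$
\mathcal G_{\kappa\Lambda}(X(t))=\sum_\sigma w_\sigma\sum_{\rm boxes}\mathcal A_{\kappa\Lambda}\big(X(t),f;\,M^{N_{j+1}},\dots,M^{N_{j+1}}\big). \tag{19}
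$$

So far this is an equality of Taylor series. Let $U\ni0$ be open, connected and relatively compact in $\Omega$. By Section 4, both sides of (19) are holomorphic on $U$ for cutoffs close to their limits. Hence (19) holds on all of $U$.

**Removing the cutoffs.** By Lemma 2, the forms $\mathcal A_{\kappa\Lambda}$ are uniformly bounded in $\|\cdot\|_{r_j}$ and converge on regular arguments. They therefore converge on the closure of the regular arguments in that norm, uniformly on compact sets.

By Lemma 3 and the choice of $N_{j+1}$, the kernels $M^{N_{j+1}}$ converge in the same norm, uniformly on $U$. So the finite sum (19) converges locally uniformly on $\Omega$. By Weierstrass' theorem the limit is holomorphic, and its Taylor coefficients are the $\mathcal G_k$.

This proves part (i) of our main result.

**Theorem.** *Let $\mathcal G$ be any of the Green functions $\Gamma^{(l)}_n$, $W^{(l)}_n$.*

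*(i) In both the massive and the massless case, $\mathcal G(X(t))=\lim\mathcal G_{\kappa\Lambda}(X(t))$ exists and is holomorphic on $\Omega$. Its Taylor series is the vacuum expansion (7). In particular, (7) converges in the largest disc about $0$ contained in $\Omega$. This disc does not depend on $l$, $n$, the test functions or $S_{\rm fin}$.*

*(ii) Let $m>0$, and let $X=(a,E,0)$ be real and nondegenerate. Then $\mathcal G(X)$ exists, and*

$$
\mathcal G(X)=\lim_{\epsilon\downarrow0}\sum_{k\ge0}\frac{\mathcal G_k}{(\epsilon k)!}. \tag{20}
$$

*Here $(\epsilon k)!$ is Euler's Gamma function at $1+\epsilon k$, and the $\mathcal G_k$ belong to the curve $X(t)=\big(ta,\,tE,\,im^2t(1-t)\big)$.*

*(iii) On a decaying curve, $\mathcal G(X(t))$ is meromorphic on $\mathbb C$. Let $P$ be the largest number of lines of a skeleton, and write $d(t)^P=\sum_kd_kt^k$. Then, whenever $d(t)\neq0$,*

$$
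\mathcal G(X(t))=\frac1{d(t)^P}\sum_{k\ge0}t^k\sum_{j=0}^kd_{k-j}\,\mathcal G_j , \tag{21}
$$

*and the series converges for all $t\in\mathbb C$.*

*Proof of (ii).* For real fields the gluon Hessian and the ghost operator

$$
-\tfrac12\big(D(E)D(a)+D(a)D(E)\big)+\xi m^2
$$

are symmetric first order perturbations of the free operators. They are therefore self-adjoint on $\mathcal H^2$. Along the curve they are shifted by $\nu(t)$ and $\xi\nu(t)$, which are not real for $0<t<1$. The end points are nondegenerate, so $[0,1]\subset\Omega$.

Now apply Mittag-Leffler's theorem [15]: if $u=\sum u_kt^k$ continues holomorphically to a neighbourhood of $[0,1]$, then $\sum u_k/(\epsilon k)!\to u(1)$ as $\epsilon\downarrow0$.

*Proof of (iii).* Here $\Omega$ is the complement of the discrete zero set of $d$. In the limit of (19), each term is a continuous multilinear function of at most $P$ kernels $M^N(t)$.

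The product $d(t)M^N(t)$ is holomorphic on $\Omega$ in the norm $\|\cdot\|_{r_j}$. By (15) and Section 4 it is entire as an operator. Its Laurent coefficients of negative order at a zero of $d$ therefore vanish as operators, and hence as kernels. So $d^P\mathcal G$ is entire, and the series in (21) is its Taylor series. ∎

With $a=A+Q$ and $E=A+G$, equations (20) and (21) turn (1) into a relation between well-defined Green functions at finite fields. Their right sides contain only quantities computed at zero background.

If $A$ solves the Yang–Mills equations and $Q=G=0$, the $W_n^{(l)}$ are the connected functions of (2) at vanishing source. In the theory without background they correspond to $J=m^2A$. This is the shift of the source found in [1].

The Ward identities extend as well. Suppose a relation is linear in the $\mathcal G$, with test functions depending polynomially on $X$, and holds as a formal series along the curve. By (i) it then holds on $\Omega$. This applies to the Kluberg-Stern–Zuber and Lee identities, and to the Slavnov–Taylor identity written for connected functions, whenever $S_{\rm fin}$ has been chosen to satisfy them in the vacuum.

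Parts (i) and (iii) use only (P1) and (P2). They therefore hold for massless Yang–Mills theory in the linear background gauge, where $E$ is the background and the ghost action is $D(E)\bar c\,D(a)c$. The expansions in powers of the background used in [4] thus converge for sufficiently weak Schwartz backgrounds, and (21) continues them to arbitrary strength.

## 6 Instanton and meron backgrounds

Let $m>0$, and let $A$ be self-dual or anti-self-dual with finite action and arbitrary topological charge. By Uhlenbeck's theorem [16], $A$ extends to $S^4$. It therefore has a smooth gauge on $\mathbb R^4$ in which $A\in C_b^\infty$ and $A,\partial A=O(1/|x|)$.

At such a field the Yang–Mills Hessian is nonnegative. At $X=(A,A,0)$ the gluon operator is then at least $m^2$, and the ghost operator is at least $\xi m^2$. So $X$ is nondegenerate, and both (20) and (21) apply. *For every $m>0$, the vacuum Green functions determine those in every multi-instanton background, to all loop orders.*

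To see when a summation is needed, take the $SU(2)$ instanton [17] and the ray through it,

$$
A^b_\mu=\frac{2\eta^b_{\mu\nu}x_\nu}{x^2+\rho^2},\qquad X(t)=(tA,tA,0). \tag{22}
$$

The point $t=\frac12$ is the meron [17] with a smoothed core. It is nondegenerate except for a discrete set of masses, since $V$ is relatively compact. One meromorphic function thus gives the vacuum, meron and instanton Green functions at $t=0,\frac12,1$.

**Large instantons.** Let $\xi=1$. The ghost and gluon operators are

$$
H_{\rm gh}=-D(tA)^2+m^2,\qquad H_{\rm gl}=H_{\rm gh}\,\delta_{\mu\nu}-2\operatorname{ad}F_{\mu\nu}(tA),
$$

where $F_{\mu\nu}(tA)=tF_{\mu\nu}+t(t-1)[A_\mu,A_\nu]$. Let $\alpha^2$ and $\beta$ be the suprema over $x$ of the matrix norms of $\sum_\mu(\operatorname{ad}A_\mu)^2$ and of $(\operatorname{ad}F_{\mu\nu})$.

The matrix $(\operatorname{ad}[A_\mu,A_\nu])$ has norm at most $2\alpha^2$, by the Cauchy–Schwarz inequality. Also $\operatorname{Re}\big(-D(tA)^2\big)\ge-(\operatorname{Im}t)^2\alpha^2$. For $|t|\le1$ this gives

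$$
\operatorname{Re}H\ge m^2-9\alpha^2-2\beta .
$$

For (22), $\alpha^2=2/\rho^2$ and $\beta=8/\rho^2$, so $\operatorname{Re}H\geq m^2-34/\rho^2$. Hence **for $\xi=1$ and $m\rho\ge6$ the series (7) converges at the instanton, at every loop order.**

**Small instantons.** Let $\xi>0$ be arbitrary. For fields $2\eta^b_{\mu\nu}x_\nu\,\phi/x^2$, with $\phi$ a function of $\tau=\log|x|$, the Yang–Mills action is

$$
12\pi^2\int\big(\phi'^2+4\phi^2(1-\phi)^2\big)\,d\tau .
$$

A variation $\delta\phi=h$ satisfies the background gauge condition. The quadratic form of $H_{\rm gl}$ on it is therefore

$$
24\pi^2\int\Big(h'^2+\big[4(1-6\phi+6\phi^2)+m^2x^2\big]h^2\Big)d\tau . \tag{23}
$$

Take $t=\frac12$, and let $h=\sin\log(|x|/2\rho)$ on $2\rho\le|x|\le2e^\pi\rho$ and zero elsewhere. There $\frac25\le\phi\le\frac12$, so (23) is at most

$$
24\pi^2\big(1-1.76+4e^{2\pi}m^2\rho^2\big)\int h^2\,d\tau .
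$$

This is negative for $m\rho\le1/60$. The essential spectrum of $H_{\rm gl}(t)$ is $[m^2,\infty)$, and $H_{\rm gl}(0)>0$. So $H_{\rm gl}$ has a zero mode at some $t_*\in(0,\frac12)$, while $H_{\rm gh}(t_*)$ is invertible.

Consider the one-loop induced current, that is, $\Gamma_1^{(1)}$ in the direction $(f,f,0)$. Let $V'_t[f]$ be the derivative of the gluon part of $V$ in this direction. The terms with $k<N$ in (15) are polynomials in $t$. For a small circle about $t_*$, equation (19) therefore gives

$$
\oint\Gamma^{(1)}_1(X(t))\,dt=\tfrac12\operatorname{Tr}\oint H_{\rm gl}(t)^{-1}V_t'[f]\,dt . \tag{24}
$$

The polar part of $H_{\rm gl}^{-1}$ has finite rank, so the right side is continuous in $f$ in the $C_b^1$ norm. For $f=A$ we have $V'_t[A]=dH_{\rm gl}/dt$. By the argument principle for Fredholm families [18], the right side is then $i\pi$ times the multiplicity of $t_*$, which is not zero.

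Since $\chi(x^2/R^2)A\to A$ in $C_b^1$ as $R\to\infty$, (24) is nonzero for some compactly supported $f$. The current thus has a pole at $t_*<\frac12$. Hence **for $m\rho\le1/60$ the series (7) diverges, already at one loop, at both the meron and the instanton.** Formula (21) remains valid.

## 7 Concluding remarks

We have shown that the formal relation between Green functions with and without background extends to finite fields at every loop order. In the massive theory it extends to all real, smooth and bounded backgrounds for which the propagators exist. In the massless theory it extends to rapidly decreasing backgrounds of any strength, apart from the zeros of one Fredholm determinant. Higher loops create no new singularities in the background. Those of the propagator can be real singularities of the Green functions, so in general a summation cannot be avoided.

The results hold order by order in $\hbar$, for $\xi>0$, and for Green functions with at least one leg. They do not cover singular backgrounds. Nor do they cover unbounded potentials such as that of a constant Abelian field strength, for which the weak-field series is known to diverge [19].

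In an instanton background the mass lifts the zero modes. We have not treated the limit $m\to0$ there, which requires collective coordinates and remains open within this approach.
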